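\documentclass[12pt]{article}

\usepackage{amsfonts}
\usepackage{amsmath}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\o{\omega}
\def\O{\Omega}
\def\e{\varepsilon}

\numberwithin{equation}{section}
\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{prop}[thm]{\bf Proposition}

\title{Why does stretching a random medium speed up Fisher-KPP fronts? A short proof of Nadin's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a one-dimensional stationary ergodic medium, the Fisher-KPP spreading speed is determined by a family of generalized principal eigenvalues $k_p$. Nadin \cite{N} expressed $k_p$ as an infimum of principal eigenvalues of symmetric operators, and deduced that the speed grows with the length scale of the medium. We give a short proof of both theorems. It rests on Picone's identity, the comparison principle for a Riccati equation and one explicit integral, and it shows that the infimum is attained for every $p$. We also determine exactly when the speed is strictly increasing in the length scale, and we correct the corresponding assertion on $k_p$.

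\vspace{0.2in}\noindent \textbf{Key words}: Fisher-KPP equation; spreading speed; stationary ergodic media; generalized principal eigenvalue; Riccati equation.
\end{abstract}


\section{Introduction}

\subsection{Setting and assumptions}\label{sec:hyp}

This paper is about the equation
\begin{equation}\label{Cauchy}
\partial_t u-\partial_x\big(a(x,\o)\partial_x u\big)=f(x,\o,u),\qquad t>0,\ x\in\R,
\end{equation}
started from a nonzero, compactly supported, continuous function with values in $[0,1]$. The parameter $\o$ ranges over a complete probability space $(\O,\mathcal{F},\P)$, which carries a measurable, measure-preserving, ergodic flow $(\pi_x)_{x\in\R}$. A measurable function $g$ on $\R\times\O$ is {\em stationary} if $g(x+y,\o)=g(x,\pi_y\o)$ for all $x,y,\o$.

The assumptions are those of \cite{N}. The functions $a>0$ and $c:=f_s(\cdot,\cdot,0)$ are stationary, and $a$, $1/a$, $a'$, $c$ are almost surely bounded and uniformly continuous in $x$. The reaction term vanishes at $s=0$ and $s=1$, and satisfies $\inf_x f(x,\o,s)>0$ and $f(x,\o,s)\leq c(x,\o)s$ for $0<s<1$. It is bounded and uniformly continuous in $x$ and of class $\mathcal{C}^{1+\gamma}$ in $s$, each uniformly in the other variable.

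We usually omit $\o$, and we discard invariant null sets without comment. By ergodicity, a stationary function $g$ that is almost surely bounded in $x$ has a deterministic bound, and we simply call it bounded. Birkhoff's theorem then gives
\begin{equation}\label{Birkhoff}
\lim_{|x|\to\infty}\frac1x\int_0^x g=\E[g]\quad\hbox{almost surely}.
\end{equation}
In particular, $\E[g']=0$ when $g$ and $g'$ are both bounded. The word ``increasing'' always means strictly increasing.

\subsection{The spreading speed and the generalized principal eigenvalues}

G\"artner and Freidlin \cite{GF} showed that solutions of (\ref{Cauchy}) spread at a deterministic speed $w^*$: as $t\to\infty$, they tend to $1$ uniformly on $[0,wt]$ if $0<w<w^*$, and to $0$ uniformly on $[wt,\infty)$ if $w>w^*$. Berestycki and Nadin \cite{BN} obtained this under the present assumptions, together with the following description of $w^*$. For $p\in\R$, let
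$$L_p\phi:=e^{px}\Big(\big(a(e^{-px}\phi)'\big)'+c\,e^{-px}\phi\Big).$$
Let $\mathcal{A}$ be the set of positive $\phi\in\mathcal{C}^2(\R)$ such that $\phi'/\phi$ is bounded and $\ln\phi(x)=o(|x|)$ as $|x|\to\infty$, and put
$$\underline{k}_p:=\sup\{\lambda:\ \exists\phi\in\mathcal{A},\ L_p\phi\geq\lambda\phi\},\qquad
\overline{k}_p:=\inf\{\lambda:\ \exists\phi\in\mathcal{A},\ L_p\phi\leq\lambda\phi\}.$$

\begin{thm}\label{thm:BN} {\rm \cite[Section 2.4]{BN}}
Almost surely, $\underline{k}_p$ and $\overline{k}_p$ are equal to the same deterministic number $k_p=k_p(a,c)$, and
$$w^*=w^*(a,c)=\min_{p>0}\frac{k_p(a,c)}{p}.$$
\end{thm}

This theorem defines the quantities under study, and it is the only result on them that we use. Adding a constant to $c$ adds the same constant to $k_p$, so $k_p$ makes sense whatever the sign of $c$. In \cite{N} the test functions may be nonsmooth, with inequalities in the viscosity sense. Enlarging $\mathcal{A}$ can only raise $\underline{k}_p$ and lower $\overline{k}_p$. As these two numbers agree in both settings, $k_p$ is the same in both.

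For bounded stationary functions $b$ and $d$ with $\inf b>0$, we also set
$$\Lambda_1(b,d):=\sup_{\alpha\in H^1(\R)\setminus\{0\}}\frac{\int_\R\big(d\,\alpha^2-b\,\alpha'^2\big)}{\int_\R\alpha^2}.$$
This quantity is invariant under the flow, hence deterministic.

\subsection{Earlier dependence results}

For periodic coefficients, the effect on $w^*$ of the size of the diffusion and reaction terms was studied in \cite{BHN, BHR}. The effect of the period is harder to see, because $L_p$ is not symmetric. Nadin \cite{N10} dealt with this by writing $k_p$ as a minimum of eigenvalues of symmetric operators. In \cite{N} he extended the formula to random media:
\begin{equation}\label{eq:intro}
k_p(a,c)=\inf_{\theta}\ k_0\big(a,c+a|p+\theta|^2\big),
\end{equation}
where $\theta$ runs over bounded stationary functions of mean zero. Formula (\ref{eq:intro}) and the monotonicity in the length scale that follows from it are the two theorems of that paper \cite[Theorems 3.1 and 2.4]{N}. A different variational formula, for Lyapunov exponents of Brownian motion in a stationary potential, is due to Rue{\ss} \cite{Ruess}.

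We know of no proof of (\ref{eq:intro}) in random media other than that of \cite{N}. It starts from the eigenfunctions constructed in \cite{BN} when $k_p>k_0$. It shows that $k_p=k_{-p}$, that the eigenfunctions are unique, and that their logarithmic derivatives are stationary, with a growth lemma to control boundary terms. A minimizer is then built from the eigenfunctions of $L_p$ and $L_{-p}$. The region where $k_p=k_0$ needs a separate convexity argument, and attainment on its boundary needs weak compactness, Mazur's lemma and Harnack's inequality.

\subsection{A proof through the Riccati equation}

Our proof of (\ref{eq:intro}), which is all of Section \ref{sec:formula}, needs none of these steps. We take the smallest bounded solution of a Riccati equation. It is stationary because it is the smallest, and it exists whether or not $k_p>k_0$. One explicit integral turns it into a minimizer, and Picone's identity gives both inequalities.

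The ingredients are classical. Extremal solutions, Picone's identity and reduction of order belong to Sturm--Liouville theory \cite[Chapter XI]{Hartman}. Ordered solutions of first-order equations are a familiar source of stationary correctors in one-dimensional homogenization \cite{Davini, KY}. Our test function for the upper estimate is that of \cite{N} multiplied by $e^{-\e|x|}$, in the manner of Agmon \cite{Agmon}. The potential $aq^2$ below is the Hardy weight attached to two positive solutions \cite{DFP}, and when $k_p>k_0$ it gives the same minimizer as in \cite{N}. What we add is the observation that one Riccati solution is enough, for all $p$ at once, together with the resulting description of the equality cases.


\section{Statement of the results}

The variational formula is stated as Theorem \ref{thm:formula} below. Here we list its consequences. The two propositions are those of \cite[Propositions 2.1--2.3]{N}.

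\subsection{Comparison with averaged coefficients}

\begin{prop}\label{prop:hom}
For all $p\in\R$,
$$k_p(a,c)\geq\E[c]+\frac{p^2}{\E[1/a]},\qquad\hbox{and}\qquad w^*(a,c)\geq2\sqrt{\frac{\E[c]}{\E[1/a]}}.$$
Both inequalities are strict when $a$ is constant and $c$ is not.
\end{prop}

\subsection{Dependence on the size of the coefficients}

\begin{prop}\label{prop:size}
\begin{enumerate}
\item If $c$ is constant, then $k_p(\kappa a,c)=\kappa k_p(a,0)+c$ for $\kappa>0$, and $w^*(\kappa a,c)$ is increasing in $\kappa$.
\item Both $k_p(a,c)$ and $w^*(a,c)$ are nondecreasing in $c$.
\item Let $c_0>0$ be a constant and let $d$ be stationary, bounded and uniformly continuous, with $\E[d]\geq0$. Then $k_p(1,c_0+Bd)$ is nondecreasing in $B\geq0$, and increasing if $d$ is not constant. The same holds for $w^*$, as long as the reaction term satisfies the assumptions of Section \ref{sec:hyp}.
\end{enumerate}
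\end{prop}

\subsection{Dependence on the length scale}

For $L>0$, write $g_L(x,\o):=g(x/L,\o)$, $k_p^L:=k_p(a_L,c_L)$ and $w^*_L:=w^*(a_L,c_L)$. We say that $c$ has a {\em plateau at height $\lambda$} if, almost surely, for every $n$ there is an interval of length $n$ on which $|c-\lambda|\leq1/n$.

\begin{thm}\label{thm:scaling}
\begin{enumerate}
\item For all $p\in\R$, the function $L\mapsto k_p^L$ is nondecreasing, and so is $L\mapsto w_L^*$.
\item The function $L\mapsto w_L^*$ is constant if
\begin{equation}\label{eq:EHR}
\frac{c}{\E[c]}+\frac{1/a}{\E[1/a]}\equiv2,
\end{equation}
and increasing otherwise. In particular, it is increasing when $a$ is constant and $c$ is not.
\item Let $a$ be constant, $c$ nonconstant and $0<\ell<L$. Then $k_p^\ell<k_p^L$ if and only if $c$ has no plateau at height $k_p^L$. This holds whenever $k_p^L>k_0^L$, and it holds for all $p$ if $c$ is almost periodic.
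\end{enumerate}
\end{thm}

Part 1 and the last sentence of part 2 are in \cite[Theorem 2.4]{N}, where strict monotonicity for nonconstant $a$ is left open. Condition (\ref{eq:EHR}) was found by El Smaily, Hamel and Roques \cite{EHR} in the small-period expansion of the periodic speed. Ito \cite{Ito} showed that, in periodic media, it characterizes equality in the bound on $w^*$ of Proposition \ref{prop:hom}.

Theorem 2.4 of \cite{N} also asserts that $L\mapsto k_p^L$ is increasing for {\em every} $p$ when $a$ is constant and $c$ is not. That assertion is false, as the example at the end of Section \ref{sec:scaling} shows. Part 3 identifies all the cases in which it is true.


\section{The variational formula for the generalized principal eigenvalue}\label{sec:formula}

Let $\mathcal{B}$ be the set of bounded stationary functions $\theta$ with $\E[\theta]=0$.

\begin{thm}\label{thm:formula}
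For every $p\in\R$,
\begin{equation}\label{eq:formula}
k_p(a,c)=\min_{\theta\in\mathcal{B}}\Lambda_1\big(a,c+a|p+\theta|^2\big).
\end{equation}
\end{thm}

At $p=0$ the best choice is $\theta=0$, so that $k_0=\Lambda_1$. Thus (\ref{eq:formula}) is (\ref{eq:intro}), where, as in \cite{N}, $k_0$ is read as $\Lambda_1$ if the potential is merely measurable. In \cite{N} the minimum is shown to be attained for $p$ in the closure of $\{k_p>k_0\}$. Here there is no restriction on $p$.

Reflecting the medium by $x\mapsto-x$ exchanges $k_p$ and $k_{-p}$. The right-hand side of (\ref{eq:formula}) is unchanged by this reflection, and it is even in $p$ because $\mathcal{B}=-\mathcal{B}$. We may therefore assume that $p\geq0$.

We work with the Riccati operator
$$R[v]:=v'+\frac{v^2}{a}+c.$$
If $\phi\in\mathcal{A}$, then $v:=a(\phi'/\phi-p)$ is bounded and $\mathcal{C}^1$, and
\begin{equation}\label{eq:log}
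R[v]=\frac{L_p\phi}{\phi},\qquad\lim_{|x|\to\infty}\frac1x\int_0^x\frac va=-p.
\end{equation}
For $v\in\mathcal{C}^1$ and $\alpha$ locally Lipschitz, expanding the square gives Picone's identity
\begin{equation}\label{eq:Picone}
c\,\alpha^2-a\,\alpha'^2+(v\alpha^2)'=R[v]\,\alpha^2-a\Big(\alpha'-\frac va\alpha\Big)^2.
\end{equation}
Writing it for an arbitrary pair $(b,d)$ in place of $(a,c)$, and integrating with $\alpha\in\mathcal{C}_c^\infty(\R)$, we get
\begin{equation}\label{eq:Jacobi}
v'+\frac{v^2}{b}+d\leq\lambda\ \hbox{ in }\R\quad\Longrightarrow\quad\Lambda_1(b,d)\leq\lambda.
\end{equation}

\subsection{A stationary solution of the Riccati equation}

\begin{lem}\label{lem:v}
There is a bounded stationary function $v$, of class $\mathcal{C}^1$ in $x$, such that $R[v]=k_p$ and $\E[v/a]\leq-p$.
\end{lem}

\noindent{\bf Proof.} Choose a constant $M>0$ with $M^2/a+c\geq k_p+2$ everywhere, and let $k_p<\lambda\leq k_p+1$. Call {\em supersolution} a bounded function $V\in\mathcal{C}^1(\R)$ with $R[V]\leq\lambda$. Such a function has $V'\leq-1$ wherever $|V|\geq M$, so boundedness forces $|V|\leq M$. By (\ref{eq:log}) and the definition of $\overline{k}_p$, there is almost surely a supersolution $V_0$ with $\frac1x\int_0^xV_0/a\to-p$.

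If $R[V]\leq R[W]$ on an interval, then $(V-W)\exp\int(V+W)/a$ is nonincreasing there, so the inequality $W\leq V$ propagates to the left. Let $v_n$ solve $R[v_n]=\lambda$ to the left of $x=n$, with $v_n(n)=-M$. Since $R[-M]>\lambda$, this comparison shows that $v_n$ does not blow up and that
$$-M\leq v_n\leq v_{n+1}\leq V\quad\hbox{on }(-\infty,n]$$
for every supersolution $V$. Hence $v_n$ converges to a solution $v^\lambda$ of $R[v^\lambda]=\lambda$ on $\R$, which is the smallest supersolution. It is measurable in $\o$, as a limit of solutions of Cauchy problems. It is stationary, because translating the coefficients translates the smallest supersolution. From $v^\lambda\leq V_0$ and (\ref{Birkhoff}) we get $\E[v^\lambda/a]\leq-p$.

Now let $\lambda=k_p+1/j$ with $j\to\infty$. A solution at one level is a supersolution at all higher levels, so $v^\lambda$ is nondecreasing in $j$, and $|v^\lambda|\leq M$. The limit $v$ has the required properties, by dominated convergence in the integrated equation and in the expectation. \hfill$\Box$

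\subsection{The upper estimate}

\begin{prop}\label{prop:upper}
For all $\theta\in\mathcal{B}$, we have $k_p\leq\Lambda_1(a,c+a|p+\theta|^2)$.
\end{prop}

\noindent{\bf Proof.} Let $\lambda<k_p$, take $\phi\in\mathcal{A}$ with $L_p\phi\geq\lambda\phi$, and let $v=a(\phi'/\phi-p)$, so that $R[v]\geq\lambda$. For $0<\e<1$, put
$$\alpha(x):=\phi(x)\exp\Big(\int_0^x\theta-\e|x|\Big).$$
By (\ref{Birkhoff}), $\alpha$ decays exponentially. As $\alpha'/\alpha$ and $v$ are bounded, $\alpha\in H^1(\R)$ and $v\alpha^2\to0$ at $\pm\infty$. Moreover $\alpha'/\alpha-v/a=p+\theta-\e\,{\rm sgn}\,x$. Integrating (\ref{eq:Picone}) therefore gives
\begin{align*}
\lambda\int_\R\alpha^2&\leq\int_\R\Big(\big(c+a|p+\theta-\e\,{\rm sgn}\,x|^2\big)\alpha^2-a\,\alpha'^2\Big)\\
&\leq\Big(\Lambda_1\big(a,c+a|p+\theta|^2\big)+C\e\Big)\int_\R\alpha^2,
\end{align*}
with $C$ independent of $\e$. Let $\e\to0$ and then $\lambda\to k_p$. \hfill$\Box$

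\subsection{The lower estimate}

\begin{lem}\label{lem:q}
There are bounded stationary functions $z$ and $q\geq0$, of class $\mathcal{C}^1$ in $x$, such that
\begin{equation}\label{eq:zq}
R[z]+aq^2=k_p,\qquad(aq)'=-2zq,\qquad\E[q]\geq p.
\end{equation}
\end{lem}

\noindent{\bf Proof.} Let $v$ be given by Lemma \ref{lem:v}. If $p=0$, take $z=v$ and $q=0$. If $p>0$, let $m:=-\E[v/a]\geq p$ and define
$$u(x):=\exp\int_0^x\frac va,\qquad h(x):=\int_{-\infty}^x\frac{dy}{a(y)u(y)^2},\qquad q:=\frac{h'}{2h}.$$
By (\ref{Birkhoff}), $h'(x)=e^{2mx+o(|x|)}$ as $|x|\to\infty$. So $h$ is finite, and $\ln h(x)=2mx+o(x)$ as $x\to+\infty$. The expression
$$\frac{1}{2a(x)q(x)}=u(x)^2h(x)=\int_0^\infty\exp\Big(2\int_{x-t}^x\frac va\Big)\frac{dt}{a(x-t)}$$
shows that $q$ is stationary. The last integral is at least $\big(2\|v/a\|_\infty\|a\|_\infty\big)^{-1}$, so $q$ is bounded. Hence $\E[q]=\lim_{x\to+\infty}\ln h(x)/(2x)=m\geq p$.

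Set $z:=v+aq$. The logarithmic derivative of $2aq=1/(u^2h)$ is $-2v/a-2q=-2z/a$, which means that $(aq)'=-2zq$. Finally,
$$R[z]=R[v]+(aq)'+2vq+aq^2=k_p-aq^2.$$
\hfill$\Box$

\bigskip

\noindent{\bf Proof of Theorem \ref{thm:formula}.} Take $\theta:=pq/\E[q]-p$, or $\theta:=0$ if $p=0$. Then $\theta\in\mathcal{B}$ and $0\leq p+\theta\leq q$. By (\ref{eq:Jacobi}) and (\ref{eq:zq}),
$$\Lambda_1\big(a,c+a|p+\theta|^2\big)\leq\Lambda_1(a,c+aq^2)\leq k_p.$$
Together with Proposition \ref{prop:upper}, this proves (\ref{eq:formula}) and shows that $\theta$ is a minimizer. \hfill$\Box$


\section{Proof of the dependence results}

Formula (\ref{eq:formula}) shows that $k_p$ is even in $p$, that $k_p\geq k_0$, and that $k_p$ is nondecreasing in $c$. It also shows that $k_p$ is convex in $(p,c)$, because $\Lambda_1(a,c+a|p+\theta|^2)$ is a supremum of convex functions of $(p,c,\theta)$. We keep $p\geq0$, and $z,q$ are the functions of Lemma \ref{lem:q}. By (\ref{eq:zq}) and ergodicity,
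\begin{equation}\label{eq:rigid}
z\equiv0\quad\Longrightarrow\quad aq\hbox{ is a constant }r,\hbox{ and }\ c+\frac{r^2}{a}\equiv k_p.
\end{equation}
In particular, $z\not\equiv0$ when $a$ is constant and $c$ is not.

\subsection{Proof of the comparison with averaged coefficients}

\noindent{\bf Proof of Proposition \ref{prop:hom}.} Taking expectations in the first equation of (\ref{eq:zq}) gives
$$k_p=\E[c]+\E[z^2/a]+\E[aq^2].$$
By the Cauchy--Schwarz inequality, $\E[aq^2]\,\E[1/a]\geq\E[q]^2\geq p^2$. The bound on $k_p$ follows, and it is strict if $z\not\equiv0$. For $w^*$, apply it at a point $p$ where $k_p/p$ is minimal. \hfill$\Box$

\subsection{Proof of the monotonicity in the size of the coefficients}

\noindent{\bf Proof of Proposition \ref{prop:size}.} The identity in part 1 follows from the definition of $k_p$, and $k_p(a,0)>0$ for $p>0$ by Proposition \ref{prop:hom}. Part 2 was noted above. In part 3, the function $F(B):=k_p(1,c_0+Bd)$ is convex. For $B>0$, Proposition \ref{prop:hom} gives $F(B)\geq c_0+p^2=F(0)$, with strict inequality if $d$ is not constant. So $F$ is nondecreasing, and increasing in the latter case. Each conclusion passes to $w^*$ because the minimum in Theorem \ref{thm:BN} is attained. \hfill$\Box$

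\subsection{Proof of the monotonicity in the length scale}\label{sec:scaling}

\noindent{\bf Proof of Theorem \ref{thm:scaling}, part 1.} A change of variables gives $\Lambda_1(a_L,d_L)=\Lambda_1(L^{-2}a,d)$. Hence, by Theorem \ref{thm:formula},
\begin{equation}\label{eq:scaled}
k_p^L=\min_{\theta\in\mathcal{B}}\Lambda_1\big(L^{-2}a,c+a|p+\theta|^2\big),
\end{equation}
and every Rayleigh quotient on the right is nondecreasing in $L$. \hfill$\Box$

\bigskip

For parts 2 and 3 it is enough to compare the scale $1$ with a scale $\ell<1$, since $(a,c)$ may be replaced by $(a_L,c_L)$. Put
$$\hat q:=\Big(q^2+(1-\ell^2)\frac{z^2}{a^2}\Big)^{1/2},\qquad\hat p:=\E[\hat q].$$
The first equation of (\ref{eq:zq}) becomes $z'+\ell^2z^2/a+c+a\hat q^2=k_p$. So (\ref{eq:Jacobi}), and (\ref{eq:scaled}) with $\theta=\hat q-\hat p$, yield
\begin{equation}\label{eq:gain}
k_{\hat p}^\ell\leq k_p,\qquad\hbox{where }\hat p>p\hbox{ unless }z\equiv0.
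\end{equation}

\noindent{\bf Proof of part 2.} Choose $p>0$ with $w^*=k_p/p$. If $z\not\equiv0$, then (\ref{eq:gain}) gives $w_\ell^*\leq k_p/\hat p<w^*$. This already settles the case where $a$ is constant and $c$ is not.

For general $a$, we show that $z\equiv0$ implies (\ref{eq:EHR}). Let $r>0$ be as in (\ref{eq:rigid}). The function
$$y(x):=-\int_x^\infty\exp\Big(-2r\int_x^t\frac1a\Big)dt$$
is bounded and stationary and solves $y'=1+2ry/a$, so $\E[y/a]=-1/(2r)$. For small $\delta$ of either sign, $V:=-r+\delta y$ satisfies
$$R[V]=k_p+\delta+\delta^2\frac{y^2}{a},\qquad p_\delta:=-\E[V/a]=r\,\E[1/a]+\frac{\delta}{2r}.$$
The test function $\exp\int_0^x(V/a+p_\delta)$ belongs to $\mathcal{A}$, and (\ref{eq:log}) gives
$$w^*p_\delta\leq k_{p_\delta}\leq k_p+\delta+O(\delta^2).$$
Since $p_0=\E[q]\geq p$, equality holds at $\delta=0$. Comparing the terms of order $\delta$, we find $w^*=2r$, whence $k_p=w^*p_0=2r^2\E[1/a]$. Taking expectations in (\ref{eq:rigid}) now gives $\E[c]=r^2\E[1/a]=k_p/2$, and dividing (\ref{eq:rigid}) by this number gives (\ref{eq:EHR}).

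Conversely, assume (\ref{eq:EHR}), and let $r:=(\E[c]/\E[1/a])^{1/2}$ and $p:=r\,\E[1/a]$. Then $c+r^2/a\equiv2\E[c]$, and the choice $p+\theta=r/a$ in (\ref{eq:scaled}) gives $w_L^*\leq2\E[c]/p=2r$ for all $L$. Proposition \ref{prop:hom} gives the opposite inequality. \hfill$\Box$

\bigskip

\noindent{\bf Proof of part 3.} Write $\lambda:=k_p$. If $c$ has a plateau at height $\lambda$, test functions spread over the corresponding intervals give $k_0^L\geq\lambda$ for every $L$. Hence $k_p^\ell\geq k_0^\ell\geq\lambda$, and $k_p^\ell=\lambda$ by part 1. The same bound shows that there is no such plateau if $k_p>k_0$. A nonconstant almost periodic function has no plateau at all, since its translates are relatively compact for uniform convergence on $\R$.

Conversely, suppose that $k_p^\ell=\lambda$. Then $\Lambda_1(\ell^{-2}a,c)=k_0^\ell\geq\lambda$. This is trivial for $p=0$, and for $p>0$ it follows from convexity, because $k_{\hat p}^\ell\leq k_p^\ell$ with $\hat p>p$ by (\ref{eq:gain}). Take a maximizing sequence $\alpha_n\in\mathcal{C}_c^\infty(\R)$ for $\Lambda_1(\ell^{-2}a,c)$ with $\int_\R\alpha_n^2=1$. With $v$ as in Lemma \ref{lem:v}, identity (\ref{eq:Picone}) gives
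$$\int_\R\big(c\,\alpha_n^2-\ell^{-2}a\,\alpha_n'^2\big)=\lambda-\int_\R a\Big(\alpha_n'-\frac va\alpha_n\Big)^2-(\ell^{-2}-1)\int_\R a\,\alpha_n'^2,$$
so $\e_n:=\int_\R(\alpha_n'^2+v^2\alpha_n^2)\to0$.

Fix $N$ and cut $\R$ into intervals of length $N$. On one of them, $I_n$, a multiple $\beta_n$ of $\alpha_n$ satisfies
$$\int_{I_n}\beta_n^2=N,\qquad\int_{I_n}(\beta_n'^2+v^2\beta_n^2)\leq N\e_n.$$
Thus $|\beta_n|\to1$ uniformly on $I_n$, and $\int_{I_n}v^2\to0$. The functions $v$ and $v'=\lambda-c-v^2/a$ are bounded and uniformly continuous on $\R$, so both tend to $0$ uniformly on $I_n$. Therefore $\sup_{I_n}|c-\lambda|\to0$. As $N$ is arbitrary, $c$ has a plateau at height $\lambda$. \hfill$\Box$

\bigskip

\noindent{\bf Example.} Let $\chi\geq0$ be smooth and compactly supported, with $\sum_{j\in\Z}\chi(x-j)=1$. Take independent random variables $U$, uniform on $[0,1)$, and $(\xi_j)_{j\in\Z}$, uniform on $\{1,2\}$. Let
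$$a=1,\qquad c(x)=\sum_{j\in\Z}\xi_j\,\chi(x+U-j),\qquad f=c\,s(1-s).$$
This medium satisfies the assumptions of Section \ref{sec:hyp}, and $c$ is not constant. Since $c=2$ on arbitrarily long intervals, $k_p^L\geq k_0^L\geq2$. If $|p|\leq p_*:=\E[\sqrt{2-c}\,]$, the choice $p+\theta=(p/p_*)\sqrt{2-c}$ in (\ref{eq:scaled}) gives $k_p^L\leq2$. Hence $k_p^L=2$ for all $L>0$ and all $p$ in the nontrivial interval $[-p_*,p_*]$. The speed $w_L^*$ is nevertheless increasing, by part 2.


\end{document}
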